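\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\tphi}{\tilde{\varphi}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the obstruction to nearly $\Gt$ deformations\\
of the Aloff--Wallach space}
\author{Claude}
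\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dwivedi--Singhal and Nagy--Semmelmann proved that every non-trivial
infinitesimal deformation of the normal homogeneous nearly $\Gt$ structure on the
Aloff--Wallach space $X_{1,1}$ is obstructed to second order. We give a short
proof. The deformations are represented by $3$-forms that involve only a
function on $\CP^2$ and its gradient. Along these forms the volume is given by
a closed formula, and the obstruction is one of its Taylor coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A positive $3$-form $\varphi$ on a $7$-manifold determines a metric, an
orientation and a dual $4$-form $\Theta(\varphi)=*_\varphi\varphi$. It is a
\emph{nearly $\Gt$ structure} if
\begin{equation}\label{eq:ng2}
d\varphi=\tau_0\,\Theta(\varphi)
\end{equation}
for a constant $\tau_0\neq0$. The metric then carries a real Killing spinor and
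is Einstein with positive scalar curvature; see \cite{FKMS} for this and for the
homogeneous examples.

\medskip\noindent
Alexandrov--Semmelmann \cite{AS} studied the linearization of \eqref{eq:ng2}.
For the normal homogeneous structure on the Aloff--Wallach space $X_{1,1}$ they
found an $8$-dimensional space of solutions modulo diffeomorphisms. Foscolo
\cite{Fos} showed that the analogous deformations of the nearly K\"ahler flag
manifold do not extend to second order. The corresponding statement for
$X_{1,1}$ is due to Dwivedi--Singhal \cite[Theorem 5.1]{DS} and
Nagy--Semmelmann \cite[Theorem 1.2]{NS1}, and it is the result we reprove.

\medskip\noindent
\textbf{Theorem \ref{thm:main}.} \emph{Every non-trivial infinitesimal
deformation of the normal homogeneous nearly $\Gt$ structure on
$X_{1,1}\cong\frac{\SU(3)\times\SU(2)}{\SU(2)\times\U(1)}$ is obstructed to
second order.}

\medskip\noindent
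We know of three earlier proofs. All of them place the deformation in the space
$\Omega^3_{27}$ and evaluate a cubic expression on it. In \cite{DS} the
obstruction is derived from the Hodge theory of a Dirac-type operator. It is
computed by expanding the Hodge star to second order in eight variables and
projecting the resulting polynomial onto the determinant of $\mathfrak{su}(3)$.
In \cite{NS1} the same projection is carried out for an explicit
$\Gt$-invariant cubic form on $\Lambda^3_{27}$. The closest argument to ours is
the later one of Nagy--Semmelmann \cite{NS2}, which covers all squashed
$3$-Sasakian $7$-manifolds. They parametrize the deformations by eigenfunctions
$f$ on the $4$-dimensional base, through a second-order differential operator
$\varepsilon$. They then reduce the cubic form on $\varepsilon(f)$ to
$\int f^3$, and conclude with the integrals computed in \cite{HMW}.

\medskip\noindent
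Our observation is that it pays to leave $\Omega^3_{27}$. The obstruction can
be read off from the third variation of the total volume, and this description
is valid for every solution of the linearized equation. The second derivatives
of $f$ enter $\varepsilon(f)$ only through a Lie derivative of $\varphi$, which
may therefore be deleted. What remains, in the notation of
\textsection\ref{sec:prelims}, is
\[
\xi=f(\nu-\sigma)+\tfrac13\nabla f\hook\mu,
\qquad\text{where }\varphi=\nu+\sigma .
\]
At every point the line $\varphi+t\xi$ lies in a three-parameter family of
$3$-forms whose volume is given by a $2\times2$ determinant. The coefficient of
$t^3$ in this volume is $\frac{50}{81}f^3-\frac{7}{324}f|df|^2$, and one
integration by parts gives the obstruction. No Hodge theory, cubic form on
$\Lambda^3_{27}$, Hessian identity or projection onto invariant polynomials is
needed.

\medskip\noindent
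The form $\xi$ thus comes from \cite[Theorem 1.1(ii)]{NS2}, although we check
directly that it is a deformation. The variational view of \eqref{eq:ng2} is
Hitchin's \cite{Hit}, and second-order obstructions of this kind go back to
Koiso \cite{Koi}. The final reduction to the invariant cubic polynomial on
$\mathfrak{su}(3)$ is as in \cite{Fos,DS,NS1}. Apart from standard $\Gt$ linear
algebra, the one result we quote is the dimension count of \cite{AS}, which is
also the starting point of \cite{DS,NS1}. It concerns only the linearized
equation.

\medskip\noindent
The pointwise algebra is in \textsection\ref{sec:prelims}. In
\textsection\ref{sec:deform} we relate second-order deformations to the volume,
and in \textsection\ref{sec:aw} we prove the theorem.

\section{Preliminaries on $\Gt$ geometry}\label{sec:prelims}

\textbf{Notations and conventions.} Let $e_1,\dots,e_7$ be a basis of
$\mathbb R^7$ with dual basis $e^1,\dots,e^7$, and write
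$e^{12}=e^1\wedge e^2$ and so on. The triple $(j,k,l)$ is a cyclic permutation
of $(1,2,3)$, and a bare $\sum$ runs over the three of these. Put
\begin{gather*}
\omega_1=e^{45}-e^{67},\qquad \omega_2=e^{46}+e^{57},\qquad
\omega_3=e^{47}-e^{56},\\
\nu=e^{123},\qquad \sigma=\sum e^j\wedge\omega_j,\qquad
\rho=\sum e^{kl}\wedge\omega_j,\qquad \mu=-e^{4567},
\end{gather*}
so that $\omega_j\wedge\omega_j=2\mu$ and $\omega_j\wedge\omega_k=0$. Vectors in
the span of $e_4,\dots,e_7$ are called \emph{horizontal}. It is convenient to
introduce
\[
q_1=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad
q_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
q_3=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad
v=\begin{pmatrix}e^4+ie^5\\ e^6+ie^7\end{pmatrix}.
\]
Then $q_kq_l=-q_lq_k=q_j$, and
\begin{equation}\label{eq:vv}
\text{the trace-free part of } v\wedge v^* \text{ is } \sum\omega_jq_j .
\end{equation}
Let $\U(2)$ act on $v$ by multiplication and on $\sum e^jq_j$ by conjugation.
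By \eqref{eq:vv} it rotates the triples $(e^j)$ and $(\omega_j)$ by the same
element of $\mathrm{SO}(3)$, so it fixes $\nu,\sigma,\rho,\mu$. It is transitive
on horizontal unit vectors.

\medskip\noindent
A $3$-form $\tphi$ is \emph{positive} if it lies in the open
$\mathrm{GL}(7,\mathbb R)$-orbit of $\varphi=\nu+\sigma$. Its metric and volume
form are defined by
\[
\tfrac16\,(u\hook\tphi)\wedge(u'\hook\tphi)\wedge\tphi
=g_{\tphi}(u,u')\,\vol(\tphi).
\]
For $\varphi$ itself the basis is orthonormal, $\vol(\varphi)=\nu\wedge\mu$,
$*\nu=\mu$ and $*\sigma=\rho$. Hence $\psi=\Theta(\varphi)=\mu+\rho$. (This is
the orientation of \cite{Bry,NS2}. The opposite one, used in \cite{AS,DS},
changes the signs of $\Theta$ and $\tau_0$.) If $B$ is the matrix of the left
side above with respect to $e_1,\dots,e_7$ and $\nu\wedge\mu$, then taking
determinants gives
\begin{equation}\label{eq:det}
\vol(\tphi)=(\det B)^{1/9}\,\nu\wedge\mu .
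\end{equation}

\noindent
There is an orthogonal splitting
$\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$. Here
$\Lambda^3_1=\mathbb R\varphi$ and $\Lambda^3_7=\{u\hook\psi\}$, with
$|u\hook\psi|^2=4|u|^2$, and $\Lambda^3_1\oplus\Lambda^3_{27}$ is the kernel of
the wedge product with $\varphi$. The first derivatives of $\vol$ and $\Theta$
are well known (see \cite[\textsection6]{Bry} or \cite[Proposition 3.1]{AS}):
\begin{align}
D\vol_{\tphi}(\chi)&=\tfrac13\,\chi\wedge\Theta(\tphi)
\qquad\text{for every positive }\tphi,\label{eq:dvol}\\
D\Theta_\varphi(\xi)&=*\big(\tfrac43\pi_1\xi+\pi_7\xi-\pi_{27}\xi\big)
=*\big(\tfrac73\pi_1\xi+2\pi_7\xi-\xi\big).\label{eq:dtheta}
\end{align}
From now on, derivatives without a subscript are taken at $\varphi$.

\begin{lemma}\label{lem:lin}
If $Y$ is horizontal, then
\[
D\Theta(\nu-\sigma)=-\tfrac83\mu-\tfrac23\rho,\qquad
D\Theta(Y\hook\mu)=\tfrac12\,Y^\flat\wedge(\nu-\sigma).
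\]
\end{lemma}

\begin{proof}
We have $(\nu-\sigma)\wedge\varphi=0$ and
$\langle\nu-\sigma,\varphi\rangle=1-6$. So $\pi_7(\nu-\sigma)=0$ and
$\pi_1(\nu-\sigma)=-\frac57\varphi$, and \eqref{eq:dtheta} gives
$D\Theta(\nu-\sigma)=-\frac53(\mu+\rho)-\mu+\rho$.

Next, $\langle Y\hook\mu,\varphi\rangle=0$ and
$\langle Y\hook\mu,u\hook\psi\rangle=\langle Y,u\rangle$ for all $u$. So
$\pi_1(Y\hook\mu)=0$ and $\pi_7(Y\hook\mu)=\frac14Y\hook\psi$. Since
$*(Y\hook\eta)=-Y^\flat\wedge*\eta$ for a $4$-form $\eta$, we get
$D\Theta(Y\hook\mu)=-\frac12Y^\flat\wedge\varphi+Y^\flat\wedge\nu$.
\end{proof}

\noindent
The next formula is the only non-linear $\Gt$ computation that we need.

\begin{lemma}\label{lem:vol}
For $a,b$ near $1$ and $Y$ a small horizontal vector,
\[
\vol(a\nu+b\sigma+Y\hook\mu)
=b\,\big(ab^3-\tfrac14a^2|Y|^2\big)^{1/3}\,\nu\wedge\mu .
\]
\end{lemma}

\begin{proof}
Using $\U(2)$ we may assume $Y=ce_4$. Write $x^j=e^j$ and $y^j=e^{4+j}$, and
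omit wedge signs. Then $\nu\wedge\mu=e^4x^{123}y^{123}$, and the $3$-form is
\[
\tphi=b\,e^4\sum y^jx^j+a\,x^{123}-b\sum x^jy^{kl}-c\,y^{123}.
\]
Both forms are unchanged when the three pairs $(x^j,y^j)$ are permuted
cyclically, and when two of the pairs change sign. Therefore $B$ is block
diagonal, with the entry $B(e_4,e_4)=b^3$ and three equal $2\times2$ blocks.

To find the block belonging to $e_1,e_5$, write
$\tphi=b\,e^4\sum y^jx^j+x^1\alpha+y^1\beta$, where
\[
\alpha=a\,x^{23}-b\,y^{23},\qquad \beta=-c\,y^{23}-b\,(x^2y^3+y^2x^3).
\]
For $u=re_1+se_5$ put $\gamma=r\alpha+s\beta$. Then
$u\hook\tphi=b\,e^4(ry^1-sx^1)+\gamma$ and
$\gamma^2=-2(ab\,r^2+ac\,rs+b^2s^2)\,x^{23}y^{23}$. Hence
\begin{align*}
(u\hook\tphi)^2\,\tphi
&=\gamma^2\,\tphi+2b\,e^4(ry^1-sx^1)\,\gamma\,(x^1\alpha+y^1\beta)\\
&=3b\,e^4y^1x^1\gamma^2
=6b\,(ab\,r^2+ac\,rs+b^2s^2)\,\nu\wedge\mu .
\end{align*}
The block has determinant $b^2(ab^3-\frac14a^2c^2)$. Thus
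$\det B=b^9(ab^3-\frac14a^2c^2)^3$, and \eqref{eq:det} gives the claim.
\end{proof}

\section{Deformations of nearly $\Gt$ structures}\label{sec:deform}

Let $\varphi$ be a nearly $\Gt$ structure on a closed manifold $M$. For real
$\lambda\ne0$ the form $\lambda^3\varphi$ solves \eqref{eq:ng2} with constant
$\tau_0/\lambda$. So nothing is lost by fixing $\tau_0$ during a deformation,
and the deformation problems of $\varphi$ and $\lambda^3\varphi$ are equivalent.

\begin{definition}\label{def:def}
An \emph{infinitesimal deformation} of $\varphi$ is a $3$-form $\xi$ with
\[
L\xi:=d\xi-\tau_0\,D\Theta(\xi)=0 .
\]
It is \emph{trivial} if $\xi=\cL_Z\varphi$ for a vector field $Z$. It is
\emph{unobstructed to second order} if there is a $3$-form $\xi_2$ such that
$\varphi_t=\varphi+t\xi+\frac{t^2}2\xi_2$ satisfies
\begin{equation}\label{eq:second}
d\varphi_t=\tau_0\,\Theta(\varphi_t)+O(t^3),
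\end{equation}
and \emph{obstructed to second order} otherwise.
\end{definition}

\noindent
This is the notion used in \cite[\textsection4.2]{DS}, where the Taylor
coefficients of $\Theta(\varphi_t)$ are recorded along with those of
$\varphi_t$. For any $3$-form $\xi$, let
\[
C(\xi)=\frac16\int_M D^3\vol(\xi,\xi,\xi)
\]
be the coefficient of $t^3$ in the Taylor series of
$\int_M\vol(\varphi+t\xi)$.

\begin{proposition}\label{prop:obs}
Suppose that $\xi\in\ker L$ is unobstructed to second order. Then
\begin{enumerate}
\item[(1)] $\xi+\cL_Z\varphi$ is unobstructed to second order for every vector
field $Z$;
\item[(2)] $\frac{d}{ds}\big|_{s=0}C(\xi+s\chi)=0$ for every $\chi\in\ker L$.
\end{enumerate}
In particular, by (1) with $\xi=0$, trivial deformations are unobstructed.
\end{proposition}

\begin{proof}
Pull $\varphi_t$ back by the time-$t$ flow of $Z$. The new curve still satisfies
\eqref{eq:second}, and its velocity at $t=0$ is $\xi+\cL_Z\varphi$. Truncating
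it at order two proves (1).

For (2), we differentiate \eqref{eq:dvol} once and twice:
\[
\chi\wedge D\Theta(\zeta)=3\,D^2\vol(\chi,\zeta),\qquad
\chi\wedge D^2\Theta(\xi,\xi)=3\,D^3\vol(\chi,\xi,\xi).
\]
The first expression is symmetric in the $3$-forms $\chi$ and $\zeta$, and so is
$\int_M\chi\wedge d\zeta$ by Stokes' theorem. Hence
$\int_M\chi\wedge L\zeta=\int_M\zeta\wedge L\chi$. The $t^2$ term of
\eqref{eq:second} reads $L\xi_2=\tau_0D^2\Theta(\xi,\xi)$. If $L\chi=0$, it
follows that
\[
0=\int_M\chi\wedge L\xi_2=3\tau_0\int_MD^3\vol(\chi,\xi,\xi)
=6\tau_0\,\frac{d}{ds}\Big|_{s=0}C(\xi+s\chi).\qedhere
\]
\end{proof}

\section{Deformations on the Aloff--Wallach space}\label{sec:aw}

\subsection{The nearly $\Gt$ structure}

Let $X=X_{1,1}=\SU(3)/\U(1)$, where $\U(1)$ consists of the matrices
$\mathrm{diag}(w,w,w^{-2})$ with $|w|=1$. Define real left-invariant $1$-forms
$\theta,e^1,\dots,e^7$ on $\SU(3)$ by writing the Maurer--Cartan form as
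\[
g^{-1}dg=\begin{pmatrix}
\frac52\sum e^jq_j+i\theta I&\sqrt{5/2}\;v\\[3pt]
-\sqrt{5/2}\;v^*&-2i\theta
\end{pmatrix}.
\]
The group $\U(1)$ fixes the $e^j$ and multiplies $v$ by a phase, so the forms
$e^j,\omega_j,\nu,\sigma,\rho,\mu$ descend to $X$. By \eqref{eq:vv}, the
trace-free part of the upper left block of the Maurer--Cartan equation is
$de^j=\omega_j-5e^{kl}$. Differentiating it gives
$d\omega_j=5(\omega_k\wedge e^l-e^k\wedge\omega_l)$, and therefore
\begin{equation}\label{eq:str}
d\nu=\rho,\qquad d\sigma=(6\mu-5\rho)+10\rho=6\mu+5\rho .
\end{equation}
So $\varphi=\nu+\sigma$ satisfies $d\varphi=6(\mu+\rho)$. It is a nearly $\Gt$
structure with $\tau_0=6$.

\medskip\noindent
Up to a constant factor, this is the normal homogeneous structure on
$\frac{\SU(3)\times\SU(2)}{\SU(2)\times\U(1)}$. Indeed, the first three vectors
of the frame in \cite[\textsection5]{DS} are $(-\frac23q_j,q_j)$. Modulo the
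diagonal $\mathfrak{su}(2)$ they equal $(-\frac53q_j,0)=-\frac23e_j$. The other
four are $\frac23e_4,\dots,\frac23e_7$, so the $3$-form used there is
$-\frac{27}8\varphi$.

\subsection{Infinitesimal deformations}

We quote the following result on the linearized equation.

\begin{theorem}[Alexandrov--Semmelmann
{\cite[Theorem 3.5 and Proposition 8.3]{AS}}]\label{thm:AS}
The space of infinitesimal deformations of $(X,\varphi)$ modulo the trivial ones
has dimension $8$.
\end{theorem}

\noindent
In \cite{AS,DS} this quotient is identified with
$\{\xi\in\Omega^3_{27}\mid *d\xi=-\tau_0\xi\}$. We use only its dimension, and
choose other representatives.

\medskip\noindent
Taking the last column of $g$ defines a fibration $X\to\CP^2$. The tensor
$(e^4)^2+\dots+(e^7)^2$ is the pull-back of $h=\frac25g_{FS}$, where $g_{FS}$ is
the quotient of the metric of the unit sphere $S^5$. The form $\mu$ is the
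pull-back of a volume form of $h$. For a trace-free Hermitian $3\times3$ matrix
$A$, let
\[
f=f_A\colon\CP^2\to\mathbb R,\qquad f([z])=z^*Az\quad(|z|=1).
\]
The polynomial $z^*Az$ is harmonic of degree two on $\mathbb C^3$. So $f$ is an
eigenfunction of $d^*d$ with eigenvalue $12$ for $g_{FS}$, and with eigenvalue
$30$ for $h$. We also regard $f$ as a function on $X$, where its gradient
$\nabla f$ is horizontal. The invariant measure of $X$ pushes forward to that of
$\CP^2$. Computing on $\CP^2$, we find
\begin{equation}\label{eq:eigen}
d(\nabla f\hook\mu)=-30f\mu,\qquad
\int_Xf|df|^2=\frac12\int_X\langle d(f^2),df\rangle=15\int_Xf^3 .
\end{equation}

\begin{proposition}\label{prop:xi}
The $3$-form $\xi_A=f(\nu-\sigma)+\frac13\nabla f\hook\mu$ is an infinitesimal
deformation of $\varphi$.
\end{proposition}

\begin{proof}
By \eqref{eq:str} and \eqref{eq:eigen},
\[
d\xi_A=df\wedge(\nu-\sigma)-f(6\mu+4\rho)-10f\mu
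=df\wedge(\nu-\sigma)-f(16\mu+4\rho).
\]
By Lemma \ref{lem:lin}, the right side equals $6\,D\Theta(\xi_A)$.
\end{proof}

\subsection{Second-order deformations}

\begin{proposition}\label{prop:C}
We have
$\displaystyle C(\xi_A)=\frac{95}{324}\int_Xf^3
=\frac{19}{1944}\Vol(X)\,\tr A^3$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:vol} at each point, with $a=1+tf$, $b=1-tf$ and
$Y=\frac t3\nabla f$. This gives
\begin{align*}
\frac{\vol(\varphi+t\xi_A)}{\vol(\varphi)}
&=a^{1/3}b^2\Big(1-\frac{a\,t^2|df|^2}{36\,b^3}\Big)^{1/3}\\
&=(1+tf)^{1/3}(1-tf)^2-\frac{t^2|df|^2}{108}\cdot\frac{(1+tf)^{4/3}}{1-tf}
+O(t^4).
\end{align*}
Since $(1+x)^{1/3}=1+\frac13x-\frac19x^2+\frac5{81}x^3+O(x^4)$, the coefficient
of $t^3$ is
\[
\Big(\frac5{81}+\frac29+\frac13\Big)f^3-\frac1{108}\Big(\frac43+1\Big)f|df|^2
=\frac{200}{324}f^3-\frac7{324}f|df|^2 .
\]
By \eqref{eq:eigen}, its integral is $\frac{200-105}{324}\int_Xf^3$.

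To evaluate $\int_Xf^3$ we may take
$A=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. If $m_1+m_2+m_3=3$, the mean
of $|z_1|^{2m_1}|z_2|^{2m_2}|z_3|^{2m_3}$ over $S^5$ is
$2\,m_1!\,m_2!\,m_3!/5!$. The mean of $f^3$ is therefore
\[
\frac1{10}\sum_{m_1+m_2+m_3=3}\lambda_1^{m_1}\lambda_2^{m_2}\lambda_3^{m_3}
=\frac{(\tr A)^3+3\tr A\,\tr A^2+2\tr A^3}{60}=\frac{\tr A^3}{30}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every non-trivial infinitesimal deformation of the normal homogeneous nearly
$\Gt$ structure on $X_{1,1}\cong\frac{\SU(3)\times\SU(2)}{\SU(2)\times\U(1)}$ is
obstructed to second order.
\end{theorem}

\begin{proof}
Let $A\ne0$ be trace-free and Hermitian, and put $A'=A^2-\frac13(\tr A^2)I$.
Then $A'\neq0$: otherwise the three eigenvalues of $A$ would have the same
non-zero absolute value, and could not sum to zero. The form $\xi_A$ is linear
in $A$, so Proposition \ref{prop:C} gives
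\[
\frac d{ds}\Big|_{s=0}C(\xi_A+s\,\xi_{A'})
=\frac{19}{648}\Vol(X)\tr(A^2A')
=\frac{19}{648}\Vol(X)\tr\big((A')^2\big)>0 .
\]
By Propositions \ref{prop:xi} and \ref{prop:obs}(2), $\xi_A$ is obstructed to
second order.

In particular $\xi_A$ is non-trivial. So $A\mapsto\xi_A$ injects the
$8$-dimensional space of trace-free Hermitian matrices into the space of
infinitesimal deformations modulo the trivial ones. By Theorem \ref{thm:AS} this
injection is onto. Every non-trivial infinitesimal deformation is therefore of
the form $\xi_A+\cL_Z\varphi$ with $A\neq0$. If it were unobstructed, then
Proposition \ref{prop:obs}(1), applied to $-Z$, would show that $\xi_A$ is
unobstructed, a contradiction.
\end{proof}

\begin{remark}
In our normalization, the representative $\varepsilon(f)\in\Omega^3_{27}$ of
\cite[Theorem 1.1(ii)]{NS2} is a constant multiple of
$\xi_A-\frac1{18}\cL_{\nabla f}\varphi$. The Lie derivative removes the
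$\Omega^3_1$ and $\Omega^3_7$ components of $\xi_A$. It also introduces the
Hessian of $f$, which takes the deformation out of the family of Lemma
\ref{lem:vol}.
\end{remark}

\end{document}
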